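\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\K{{\mathcal K}}
\def\U{{\mathcal U}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\fa{{\mathfrak a}}
\def\fc{{\mathfrak c}}
\def\fw{{\mathfrak w}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\diag}{diag}
\def\Spin{{\rm Spin}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{propo}{Proposition}
\newenvironment{rem}{\smallbreak\noindent{\bf Remark}\ \small}{\par\smallbreak}

\begin{document}
\title{Symmetries of the Standard Model algebraic background: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Besnard showed that, for generic Yukawa matrices and $\Hom(\pi_1(M),\ZZ_6)=0$, the automorphisms of the algebraic background of the Standard Model are generated by diffeomorphisms, spinomorphisms, local gauge transformations and local $B-L$ transformations. We give a short, self-contained proof. The functions and the gamma matrices of spacetime are recovered by intersecting the background with its charge conjugate. What remains is to identify one matrix group, which can be done without computing the centralizer of the finite algebra, and to lift one map through a covering with group $\ZZ^2$. The argument needs only the weaker hypothesis $\Hom(\pi_1(M),\ZZ)=0$, which we show to be necessary.
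\end{abstract}
\tableofcontents

\section{Introduction}
In a theory of Kaluza-Klein type, the gauge group is part of the symmetry group of a larger geometry. In Connes' approach to the Standard Model this geometry is the product of spacetime by a finite noncommutative space, and one has to decide which of its structures a symmetry should respect. Besnard's answer \cite{Bes} is the notion of \emph{algebraic background}: the Dirac operator may vary, but its bimodule of 1-forms is kept fixed. His main result (\cite{Bes}, section 6.5, theorem 9) describes the symmetries of the Standard Model background when the Yukawa matrices are generic and $\Hom(\pi_1(M),\ZZ_6)=0$. They are generated by diffeomorphisms, local spin transformations, local gauge transformations and, less expectedly, local $B-L$ transformations.

A gauged $B-L$ had been found earlier by Farnsworth and Boyle \cite{FB}, at the infinitesimal level and for a different notion of symmetry. Besnard's theorem has since been used in \cite{BesBL,BB,BF}, and we know of no proof other than the original one. That proof computes the centralizer of the finite algebra, its odd and even parts, a flavour group $U(N)^6$ and the stabilizer of the algebra. It excludes outer automorphisms by counting multiplicities. It reaches the manifold through a continuity argument, Gelfand duality and a quoted result on algebras of matrix-valued functions. It ends with a computation of graded signs, and it solves two separate lifting problems on the way.

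The proof below consists of two lemmas, one proposition and a single lift. It rests on three observations. First, the algebra and the 1-forms meet their charge conjugates exactly in the functions and the 1-forms of $M$, so that every automorphism preserves these. Second, the four chiral sectors of the fermion space can be read off from the background. An automorphism is therefore block-diagonal from the outset, and there are no mixing terms or odd factors to analyse. Third, it is easier to lift all the factors together than one at a time. The relevant covering group is then torsion-free, and the hypothesis weakens to $\Hom(\pi_1(M),\ZZ)=0$.

Several ingredients are not ours. From \cite{Bes} we keep the idea of splitting off a spin transformation by its action on the gamma matrices, the use of positivity to fix a sign, and the passage to $YY^\dagger$ which brings genericity into play. Our counter-example is adapted from the one given there on a cylinder. Recovering the functions on $M$ from the real structure is familiar for spectral triples \cite{DS}, and so is cutting the finite space with central projections \cite{Kra}. Lemma \ref{local} is a variant of a classical fact (see \cite{Mrc}), which we prove in full. Coverings are used to lift gauge transformations in \cite{BD}.

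Section 2 contains the definitions. In section 3 we recover the manifold from the background. In section 4 we determine the symmetries of a fibre, prove the theorem, and show that its topological hypothesis is optimal. No result of \cite{Bes} is assumed.

\section{The algebraic background of the Standard Model}
Throughout, $M$ is a connected manifold of even dimension $n\ge2$ with a global frame, which is pseudo-orthonormal for a metric $g$. As in \cite{Bes}, the signature $(1,1)$ is excluded. Any other is allowed, the physical one being $(1,3)$.

\subsection{General notations}
We write $\bar X$, $X^\dagger$ and $X^\times$ for the complex conjugate, the usual adjoint and the Krein adjoint of $X$. An operator $T$ \emph{normalizes} a set $\mathcal X$ of operators if $T\mathcal XT^{-1}=\mathcal X$. The symbol $\tilde{\mathcal C}_c^\infty$ denotes smooth maps which are constant outside a compact set.

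Let $S_0$ be the irreducible complex spinor module, and $V_0\subset\End(S_0)$ the real span of the gamma matrices $\gamma_1,\ldots,\gamma_n$, so that $v^2=g(v,v)$ for $v\in V_0$. The chirality $\chi_0$ is $\gamma_1\cdots\gamma_n$ times a power of $i$, with $\chi_0^2=1$. The elements of $V_0$ are self-adjoint for the spinor metric $H_0$, and commute with the antilinear real structure $C_0$. We use three textbook facts.

\begin{itemize}
\item[(F1)] (Clifford algebras, see \cite{LM}, chap.~I.) The space $V_0$ generates the complex algebra $\End(S_0)$, and $\gamma_1,\ldots,\gamma_n,\chi_0$ are linearly independent over $\CC$. Every isometry of $V_0$ of determinant $1$ is the conjugation by a product $\Sigma$ of an even number of vectors of square $\pm1$. Such a product commutes with $\chi_0$ and $C_0$, and $\Sigma^\times\Sigma=\pm1$. Those with $\Sigma^\times\Sigma=1$ form the neutral component $\Spin^0$ of the spin group, whose scalar elements are $\pm1$.
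\item[(F2)] (Skolem-Noether.) Every automorphism of the real algebra $\HH$, and every $\CC$-linear $*$-automorphism of $\CC\oplus M_3(\CC)$, is the conjugation by a unitary element.
\item[(F3)] (Coverings, see \cite{Hat}, section 1.3.) A surjective homomorphism of Lie groups $\tilde G\to G$ with discrete kernel $\Gamma$ is a smooth covering with group $\Gamma$. If $\Hom(\pi_1(M),\Gamma)$ is trivial, every smooth map $M\to G$ has a smooth lift to $\tilde G$.
\end{itemize}

\subsection{The finite part}
Let $\K_0=\CC^2\otimes(\CC\oplus\CC^3)\otimes\CC^N$. The factors describe isospin, colour and generations, leptons being a fourth colour in the manner of Pati and Salam. Two commuting algebras act on $\K_0$. The quaternions $\HH\subset M_2(\CC)$ act on the first factor; among them are the $q_\lambda=\diag(\lambda,\bar\lambda)$, $\lambda\in\CC$. The algebra
$$\fc=\{\lambda\oplus m\mid\lambda\in\CC,\ m\in M_3(\CC)\}$$
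acts on the second. We omit tensor products with identity matrices.

The Yukawa operator $Y\in\End(\K_0)$ is diagonal in isospin and colour. On generations it acts, according to the isospin, by $Y_\nu$ or $Y_e$ for leptons and by $Y_u$ or $Y_d$ for quarks. Thus $Y$ and $Y^\dagger$ commute with $\fc$ and with every $q_\lambda$.

\begin{definition}
The operator $Y$ is \emph{generic} if it is invertible, if only scalar matrices commute with both $Y_\nu Y_\nu^\dagger$ and $Y_eY_e^\dagger$, and if the same holds for $Y_uY_u^\dagger$ and $Y_dY_d^\dagger$.
\end{definition}

The finite space $\K_F=\K_R\oplus\K_L\oplus\K_{\bar R}\oplus\K_{\bar L}$ is the sum of four copies of $\K_0$. The real algebra $\A_F=\CC\oplus\HH\oplus M_3(\CC)$ acts on it by
\begin{equation}\label{rep}
\pi_F(\lambda,q,m)=\diag(q_\lambda,\ q,\ \lambda\oplus m,\ \lambda\oplus m).
\end{equation}
The bimodule $\Omega^1_F$ consists of the operators
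$$\omega(h_1,h_2)=\begin{pmatrix}0&Y^\dagger h_1&0&0\\ h_2Y&0&0&0\\0&0&0&0\\0&0&0&0\end{pmatrix},\qquad h_1,h_2\in\HH .$$
The chirality is $\chi_F=\diag(1,-1,-1,1)$, the Krein product has matrix $\eta_F=\diag(1,-1,s,-s)$, and $J_F(x_1,x_2,x_3,x_4)=(\epsilon_F\bar x_3,\epsilon_F\bar x_4,\bar x_1,\bar x_2)$. The signs $s$ and $\epsilon_F$ are arbitrary.

\subsection{The total background}
The background $\B$ is defined in \cite{Bes} as a graded tensor product. We write it with ordinary tensor products, by the rule $X\hat\otimes Z=X\chi_0^{|Z|}\otimes Z$, where $|Z|$ is the parity of $Z$. The fibre $E=S_0\otimes\K_F$ then carries
$$\chi=\chi_0\otimes\chi_F,\qquad C=C_0\otimes j,\qquad H=H_0\otimes\langle\,\cdot\,,\eta\,\cdot\,\rangle .$$
According to the signature, $j$ is $-J_F$ or $\chi_FJ_F$, and $\eta$ is $\eta_F$ or $\eta_F\chi_F$. In all cases $\eta$ is a sign on each of the four blocks, and $j$ exchanges barred and unbarred blocks, with
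\begin{equation}\label{conj}
j\diag(A,B,A',B')j^{-1}=\diag(\bar A',\bar B',\bar A,\bar B).
\end{equation}
So the block-diagonal operators which commute with $j$ are those of the form
$$\Delta(A,B):=\diag(A,B,\bar A,\bar B).$$
Define the following real subspaces of $\End(E)$:
$$\fa=1\otimes\pi_F(\A_F),\quad \fw_M=\bigoplus_{k=1}^n i\gamma_k\otimes\pi_F(\A_F),\quad \fw_F=\chi_0\otimes\Omega^1_F,\quad \fw=\fw_M\oplus\fw_F .$$
The space of fields is $\K={\mathcal C}^\infty_c(M,E)$, with the Krein product $\int_MH(\Psi,\Psi')\,{\rm vol}_g$. The algebra and the 1-forms, which act on $\K$ pointwise, are
$$\A=\tilde{\mathcal C}^\infty_c(M,\fa),\qquad \Omega^1={\mathcal C}_c^\infty(M,\fw_M)\oplus\tilde{\mathcal C}^\infty_c(M,\fw_F).$$
We write $\A_M=\tilde{\mathcal C}^\infty_c(M,\RR)\subset\A$.

\begin{definition}
An \emph{automorphism} of $\B$ is a $\CC$-linear bijection of $\K$ which preserves the Krein product, commutes with $\chi$ and $C$, and normalizes $\A$ and $\Omega^1$. Similarly, $G$ is the group of all $T\in GL(E)$ which preserve $H$, commute with $\chi$ and $C$, and normalize $\fa$ and $\fw$.
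\end{definition}
The group $G$ is closed in $GL(E)$, hence is an embedded Lie subgroup.

\subsection{Four families of transformations}\label{families}
For $u=(\lambda,q,m)$ in $U(\A_F)=U(1)\times SU(2)\times U(3)$, let $\Upsilon(u)=\pi_F(u)J_F\pi_F(u)J_F^{-1}$. For $\varphi\in\RR$, let $g_{B-L}(\varphi)=\Delta(b,b)$ with $b=e^{-i\varphi}\oplus e^{i\varphi/3}1_3$. Then
\begin{equation}\label{W}
\Upsilon(u)\,g_{B-L}(\varphi)=\Delta(q_\lambda c,\,qc),\qquad c=\bar\lambda e^{-i\varphi}\oplus e^{i\varphi/3}\bar m .
\end{equation}
For fixed $\lambda$ and $q$, every unitary $c\in\fc$ is obtained from some $m$ and $\varphi$. If $W$ is the operator \eqref{W} and $\Sigma\in\Spin^0$, conjugation by $\Sigma\otimes W$ acts as follows:
\begin{equation}\label{action}
\begin{aligned}
1\otimes\pi_F(a)&\mapsto 1\otimes\pi_F(uau^{-1}),\\
iv\otimes\pi_F(a)&\mapsto i\Sigma v\Sigma^{-1}\otimes\pi_F(uau^{-1}),\\
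\chi_0\otimes\omega(h_1,h_2)&\mapsto\chi_0\otimes\omega(q_\lambda h_1q^{-1},\,qh_2q_\lambda^{-1}).
\end{aligned}
\end{equation}
Since $W$ is unitary, block-diagonal and commutes with $j$, it follows that $\Sigma\otimes W\in G$. The transformations which occur in the theorem are:
\begin{enumerate}
\item \emph{diffeomorphisms}, acting by $(V_\theta\Psi)(x)=|\det d_x\theta^{-1}|^{1/2}\,\Psi(\theta^{-1}x)$ for $\theta\in\Diff(M)$, the determinant being taken in the frame;
\item \emph{spinomorphisms} $\Sigma\otimes1$, with $\Sigma:M\to\Spin^0$ smooth;
\item \emph{local gauge transformations} $1\otimes\Upsilon(u)$, with $u:M\to U(\A_F)$ smooth;
\item \emph{local $B-L$ transformations} $1\otimes g_{B-L}(\varphi)$, with $\varphi:M\to\RR$ smooth.
\end{enumerate}
The operator $V_\theta$ preserves the Krein product by a change of variables, commutes with $\chi$ and $C$, and conjugates a multiplication operator $F$ to $F\circ\theta^{-1}$. It is thus an automorphism. By \eqref{action}, so are the transformations of types 2 and 4. Again by \eqref{action}, a transformation of type 3 is an automorphism iff the maps $a\mapsto uau^{-1}$ and $h\mapsto qhq_\lambda^{-1}$ are independent of the point outside a compact subset of $M$. We then call it \emph{admissible}. When $M$ is compact, they are all admissible.

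\section{The manifold inside the background}
An automorphism commutes with $C$. If it normalizes a space, it therefore normalizes the intersection of that space with its charge conjugate. We compute two such intersections.

\begin{lemma}\label{inter}
One has $\A\cap C\A C^{-1}=\A_M$ and $\fw\cap C\fw C^{-1}=iV_0\otimes1$.
\end{lemma}
\begin{proof}
Suppose that $\pi_F(\lambda,q,m)=j\pi_F(\lambda',q',m')j^{-1}$. By \eqref{rep} and \eqref{conj},
$$q_\lambda=q=\bar\lambda'\oplus\bar m',\qquad \lambda\oplus m=\bar q' .$$
An operator which acts both on isospin alone and on colour alone is a scalar. Hence $\lambda$ is real, $q=\lambda1_2$ and $m=\lambda1_3$. This shows that $\pi_F(\A_F)\cap j\pi_F(\A_F)j^{-1}=\RR1$, and the first equality follows. Moreover $\Omega^1_F\cap j\Omega^1_Fj^{-1}=0$, because the first space lives on the unbarred blocks and the second on the barred ones. The second equality follows by comparing the coefficients of $\gamma_1,\ldots,\gamma_n,\chi_0$.
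\end{proof}

\begin{lemma}\label{local}
Every automorphism $\U$ of $\B$ has the form $\U=TV_\theta$, where $\theta\in\Diff(M)$ and $T$ is the multiplication by a smooth map $M\to G$.
\end{lemma}
\begin{proof}
By lemma \ref{inter}, $\alpha(f)=\U f\U^{-1}$ defines an automorphism of $\A_M$. Fix $x\in M$, let $I$ be the ideal $\{f\in\A_M\mid\alpha(f)(x)=0\}$, and choose $\Psi\in\K$ with $(\U\Psi)(x)\ne0$. If the elements of $I$ had no common zero, a finite sum of squares $f\in I$ would be positive on the compact support of $\Psi$, and $\U\Psi=\alpha(f)\,\U(\Psi/f)$ would vanish at $x$. So they have a common zero $\tau(x)$. Since $f-\alpha(f)(x)\in I$ for all $f\in\A_M$, we get $\alpha(f)=f\circ\tau$. Taking for $f$ bump functions, then cut-off coordinates, shows that $\tau$ is continuous, then smooth. The same argument applied to $\U^{-1}$ provides a smooth inverse $\theta$ of $\tau$.

The automorphism $T=\U V_\theta^{-1}$ commutes with $\A_M$. For $\xi\in E$, set $T(x)\xi=(T(f\xi))(x)$, where $f\in{\mathcal C}_c^\infty(M,\RR)$ equals $1$ near $x$. The identity $f'\,T(f\xi)=f\,T(f'\xi)$ gives $(T(f'\xi))(x)=f'(x)T(x)\xi$ for every $f'\in{\mathcal C}_c^\infty(M,\RR)$. Hence $T(x)$ is independent of $f$, it is smooth in $x$, and $T$ is the multiplication by it. Each $T(x)$ is surjective because $T$ is. It preserves $H$, as one sees by inserting test functions in the Krein product, and it commutes with $\chi$ and $C$. Finally, it normalizes $\fa$ and $\fw$, which are the sets of values at $x$ of $\A$ and $\Omega^1$.
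\end{proof}

\section{The automorphism group}
\subsection{The symmetries of a fibre}
\begin{propo}\label{fibre}
If $Y$ is generic, every $T\in G$ has the form $\Sigma\otimes\Delta(q_\lambda c,qc)$, with $\Sigma\in\Spin^0$, $\lambda\in U(1)$, $q\in SU(2)$ and $c\in\fc$ unitary.
\end{propo}
\begin{proof}
\emph{Step 1: $T$ preserves the four sectors $E_\sigma=S_0\otimes\K_\sigma$.} The simple summands of $\A_F$ have different dimensions, so conjugation by $T$ preserves each of them. Thus $T$ commutes with $P=1\otimes\pi_F(0,1,0)$, and preserves its range $E_L$. It then preserves the span of $(1-P)\fw E_L$, which is $E_R$ because $Y$ is invertible. It also preserves $CE_L=E_{\bar L}$ and $CE_R=E_{\bar R}$. In particular $T$ commutes with $1\otimes\chi_F$, hence with $\chi_0\otimes1$.

\smallskip
\emph{Step 2: the spin factor.} By lemma \ref{inter}, $T(v\otimes1)T^{-1}=\Lambda v\otimes1$ for a linear map $\Lambda$ of $V_0$. Taking squares shows that $\Lambda$ is an isometry. Conjugation by $T$ then multiplies $\chi_0\otimes1$ by $\det\Lambda$, so $\det\Lambda=1$ by step 1. Let $\Sigma$ implement $\Lambda$ as in (F1). The operator $(\Sigma^{-1}\otimes1)T$ commutes with $\End(S_0)\otimes1$, so $T=\Sigma\otimes W$. Here $W$ is block-diagonal by step 1, and commutes with $j$ because $\Sigma$ commutes with $C_0$. Thus $W=\Delta(A,B)$. As $W$ commutes with $\eta$,
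$$1=T^\times T=\Sigma^\times\Sigma\otimes W^\dagger W=\pm1\otimes W^\dagger W .$$
The sign must be $+$. Hence $\Sigma\in\Spin^0$, and $A,B$ are unitary. It follows that $1\otimes W\in G$, so $W$ normalizes $\pi_F(\A_F)$ and $\Omega^1_F$.

\smallskip
\emph{Step 3: the internal factor.} The blocks $L$ and $\bar L$ of \eqref{rep} show that $B$ normalizes $\HH$ and $\bar\fc=\fc$. Conjugation by $B$ is $\CC$-linear and respects adjoints. By (F2) there are unitaries $q\in\HH$ and $c\in\fc$ such that $(qc)^{-1}B$ commutes with $\HH$ and $\fc$. The operators in the statement form a subgroup of $G$, so we may replace $W$ by $\Delta(c,qc)^{-1}W$, and assume that $B$ itself commutes with $\HH$ and $\fc$. Since $\pi_F(a)$ is determined by its blocks $L$ and $\bar L$, $W$ now commutes with $\pi_F(\A_F)$. In particular $A$ commutes with $q_i=\diag(i,-i)$.

Because $W\omega(0,1)W^{-1}\in\Omega^1_F$, there is a quaternion $h$ such that
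\begin{equation}\label{yuk}
BYA^{-1}=hY .
\end{equation}
The operator $h=BYA^{-1}Y^{-1}$ commutes with $q_i$, and its determinant has modulus $1$. So $h=q_z$ with $|z|=1$, and $h$ commutes with $Y$. Multiplying \eqref{yuk} on the right by its adjoint now gives
$$B\,YY^\dagger B^{-1}=YY^\dagger .$$
Since $B$ commutes with $\fc$ and with the complex span $M_2(\CC)$ of $\HH$, it acts on generations only, by one matrix for leptons and one for quarks. The first commutes with $Y_\nu Y_\nu^\dagger$ and $Y_eY_e^\dagger$, and the second with $Y_uY_u^\dagger$ and $Y_dY_d^\dagger$. Both are scalar by genericity. Therefore $B\in\fc$, so $B$ commutes with $Y$, and \eqref{yuk} gives $A=q_{\bar z}B$. Thus $W=\Delta(q_{\bar z}B,B)$ has the required form.
\end{proof}

\subsection{The symmetries of the total background}
A non-zero homomorphism $\pi_1(M)\to\ZZ$ can be rescaled to a surjective one and then reduced modulo $6$. The hypothesis $\Hom(\pi_1(M),\ZZ_6)=0$ of \cite{Bes} therefore implies the one below. The converse fails, for instance on $\RR\times\RR P^3$.

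\begin{theorem}\label{main}
Suppose that $Y$ is generic and that $\Hom(\pi_1(M),\ZZ)=0$. Then the automorphisms of $\B$ are exactly the products
\begin{equation}\label{prod}
(\Sigma\otimes1)\,(1\otimes\Upsilon(u))\,(1\otimes g_{B-L}(\varphi))\,V_\theta
\end{equation}
of a spinomorphism, an admissible local gauge transformation, a local $B-L$ transformation and a diffeomorphism. In particular, these four families generate $\Aut(\B)$.
\end{theorem}
\begin{proof}
These products are automorphisms by section \ref{families}. For the converse, consider the homomorphism of Lie groups
\begin{align*}
\Phi:\ \Spin^0\times\RR\times SU(2)\times U(3)\times\RR&\longrightarrow G,\\
(\Sigma,t,q,m,\varphi)&\longmapsto\Sigma\otimes\Upsilon(e^{it},q,m)\,g_{B-L}(\varphi).
\end{align*}
It is surjective by proposition \ref{fibre} and \eqref{W}. With $\lambda=e^{it}$ and $c$ as in \eqref{W}, its kernel is defined by $\Sigma=\varepsilon$ and $q_\lambda c=qc=\varepsilon$, where $\varepsilon=\pm1$. Since $\HH$ and $\fc$ act on different factors, the last equations say that $\lambda=\pm1$, $q=\lambda1_2$ and $c=\varepsilon\lambda$. Solving for $\varphi$ and $m$, we find
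$$\ker\Phi=\{(e^{i\varphi},\,t,\,e^{it}1_2,\,e^{i(t+4\varphi/3)}1_3,\,\varphi)\mid t,\varphi\in\pi\ZZ\}\simeq\ZZ^2 .$$
Now write an automorphism as $TV_\theta$, using lemma \ref{local}. Since $\Hom(\pi_1(M),\ZZ^2)=0$, the map $T:M\to G$ lifts smoothly through $\Phi$ by (F3). The components of the lift give \eqref{prod}. The gauge factor is admissible, because the product and the other three factors are automorphisms.
\end{proof}

\begin{rem}
Admissibility is not mentioned in \cite{Bes}. It is part of our conclusion and not an extra hypothesis. For non-compact $M$ it is forced by the choice of $\A$ made there: on $\RR^4$, the map $u=(1,q_{\exp(ix^1)},1)$ conjugates a non-zero constant off-diagonal quaternion to a field which is not in $\A$. If $\tilde{\mathcal C}_c^\infty$ is replaced everywhere by the bounded smooth maps, our proofs are unchanged and all local gauge transformations are automorphisms.
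\end{rem}

\subsection{The topological hypothesis is necessary}
The proof of the theorem is complete. We add a converse, obtained by transplanting the cylinder example of \cite{Bes}.

\begin{propo}
If $\Hom(\pi_1(M),\ZZ)\ne0$, some automorphism of $\B$ is not a product of transformations of types 1 to 4.
\end{propo}
\begin{proof}
Choose a smooth map $f:M\to\RR/\pi\ZZ$ which is surjective on fundamental groups. It exists because every homomorphism $\pi_1(M)\to\ZZ$ is induced by a map to the circle (\cite{Hat}, proposition 1B.9), which can be smoothed. As the signature is not $(1,1)$, there are $k\ne l$ with $(\gamma_k\gamma_l)^2=-1$. Put
$$\kappa(t)=\exp(t\gamma_k\gamma_l)\otimes g_{B-L}(3t)\in G .$$
Both factors change sign when $t$ increases by $\pi$, so $T=\kappa\circ f$ is well defined. By \eqref{action} its values commute with $\fa$ and $\fw_F$ and normalize $\fw_M$, so it is an automorphism.

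The families 2, 3 and 4 are groups which commute with one another and are normalized by diffeomorphisms. Any product of transformations of types 1 to 4 can thus be put in the form \eqref{prod}. If $T$ had this form, then $\theta$ would be the identity, since $T$ commutes with $\A_M$. Take a loop on which $f$ has degree $1$, and a continuous real determination $t$ of $f$ along it. On this loop $\Sigma=\pm\exp(t\gamma_k\gamma_l)$, with a constant sign by continuity. As $t$ increases by $\pi$, $\Sigma$ would return to its opposite, a contradiction.
\end{proof}

\section{Conclusion and Outlook}
Each hypothesis of the theorem now has a separate role. The invertibility of $Y$ singles out the right-handed sector and ties it to the left-handed one. The rest of genericity reduces the flavour transformations to a lepton phase and a quark phase. The topology of $M$ enters only in the last lift. Formula \eqref{W} also shows where $B-L$ comes from: the gauge group ties the lepton entry of $c$ to $\lambda$, and the background does not.

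It is asked in a footnote of \cite{Bes} whether the theorem has a proof less dependent on the particulars of the Standard Model. We can give a partial answer. The separation of spacetime and internal symmetries, in lemma \ref{local} and step 2, used only the two intersections of lemma \ref{inter} and the invariance of the chiral sectors. For another finite background, these would be the properties to check first.

\begin{thebibliography}{99}
\bibitem{Bes} F.~Besnard, \emph{Algebraic backgrounds: a framework for noncommutative Kaluza-Klein theory}, arXiv:1902.09387. Our numbering and comparisons refer to this text.
\bibitem{FB} S.~Farnsworth and L.~Boyle, \emph{Rethinking Connes' approach to the standard model of particle physics via non-commutative geometry}, arXiv:1408.5367.
\bibitem{BesBL} F.~Besnard, \emph{A $U(1)_{B-L}$-extension of the Standard Model from Noncommutative Geometry}, arXiv:1911.01100.
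\bibitem{BB} F.~Besnard and C.~Brouder, \emph{Noncommutative geometry, the Lorentzian Standard Model and its B-L extension}, arXiv:2010.04960.
\bibitem{BF} F.~Besnard and S.~Farnsworth, \emph{Particle models from special Jordan backgrounds and spectral triples}, arXiv:2206.07039.
\bibitem{DS} K.~van den Dungen and W.~D.~van Suijlekom, \emph{Particle physics from almost commutative spacetimes}, arXiv:1204.0328.
\bibitem{Kra} T.~Krajewski, \emph{Classification of finite spectral triples}, arXiv:hep-th/9701081.
\bibitem{Mrc} J.~Mr\v{c}un, \emph{On isomorphisms of algebras of smooth functions}, arXiv:math/0309179.
\bibitem{BD} J.~Boeijink and K.~van den Dungen, \emph{On globally non-trivial almost-commutative manifolds}, J.~Math.~Phys. 55 (2014), 103508.
\bibitem{LM} H.~B.~Lawson and M.-L.~Michelsohn, \emph{Spin Geometry}, Princeton University Press, 1989.
\bibitem{Hat} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.
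\end{thebibliography}
\end{document}
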